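\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cir}{circ}

\begin{document}
\title{On the Circumference of Essentially 4-connected Graphs in the Plane and on Other Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3-connected graph is \emph{essentially $4$-connected} if deleting three vertices never leaves two components with more than one vertex each. For planar graphs of this kind on $n$ vertices, the best known lower bound on the circumference is $\lfloor\frac23(n+4)\rfloor$, due to Wigal and Yu and to Kessler and Schmidt.

We prove the bound $\frac23(n+4)$ without rounding for all $n\ge 8$, as conjectured by Fabrici, Harant, Mohr and Schmidt. We also prove the sharp bound $\frac23(n+2)$ for the projective plane, and the bound $(\frac23-\varepsilon)n$ for embeddings of large face-width in any surface. All three follow from a sharp bound on the number of components left by a maximal cycle in a 3-connected embedded graph.
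\end{abstract}

\section{Introduction}
We write $\cir(G)$ for the \emph{circumference} of a graph $G$, the largest length of a cycle in $G$. Let $G$ be an essentially 4-connected planar graph on $n$ vertices. The first linear bound, $\cir(G)\ge\frac{2n+4}{5}$, is due to Jackson and Wormald~\cite{JW}. It was raised to $\frac12(n+4)$ by Fabrici, Harant and Jendro\v{l}~\cite{FHJ}, and to $\frac35(n+2)$ and $\frac58(n+2)$ by Fabrici, Harant, Mohr and Schmidt~\cite{F35,F58}. The latter authors conjectured that $\cir(G)\ge\frac23(n+4)$ and proved this for triangulations with $n\ge8$~\cite[Conjecture~2 and Theorem~4]{Ftri}. Wigal and Yu~\cite{WY} and Kessler and Schmidt~\cite{KS} obtained the optimal coefficient by proving $\cir(G)\ge\lceil\frac{2n+6}{3}\rceil=\lfloor\frac23(n+4)\rfloor$ for $n\ge6$. This is one less than conjectured unless $n\equiv2\pmod 3$.

Our main result proves the conjecture and its analogue for the projective plane.

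\begin{theorem}\label{thm:main}
Let $G$ be an essentially 4-connected graph on $n$ vertices. If $G$ is planar and $n\ge8$, then $\cir(G)\ge\frac23(n+4)$. If $G$ is projective-planar, then $\cir(G)\ge\frac23(n+2)$.
\end{theorem}

Both bounds are attained infinitely often. Quantitative results on Tutte paths in the projective plane are announced in~\cite{WY3}, but we know of no published bound on the circumference in this case.

We derive Theorem~\ref{thm:main} from a statement about all 3-connected graphs on all surfaces. Call a cycle $C$ \emph{maximal} if $V(C)$ is not properly contained in the vertex set of another cycle.

\begin{theorem}\label{thm:comp}
Let $G$ be a 3-connected graph embedded in a surface of Euler characteristic $\chi$, and let $C$ be a maximal cycle of $G$ that is not Hamiltonian. Then $G-V(C)$ has at most $\frac12|V(C)|-2\chi$ components.
\end{theorem}

This is sharp on every surface. In particular, a cycle whose complement is independent can always be enlarged to length at least $\min\{n,\frac23(n+2\chi)\}$. The closest earlier result is the Isolation Lemma of~\cite{KS}. It gives this consequence in the plane with the bound rounded down, and without rounding if the final cycle has vertices on both of its sides. It also limits the growth of the cycle in each step, which we do not. Our proof replaces the discharging of~\cite{F58,KS} by a short induction along the cycle.

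On every surface with $\chi<0$, the circumference can be as small as $(\frac{8}{15}+o(1))n$ (see Section~\ref{sec:remarks}). For large face-width, the coefficient $\frac23$ is again the right one.

\begin{theorem}\label{thm:width}
For every surface with $\chi\le0$ and every $\varepsilon>0$, there is a number $w$ such that every essentially 4-connected graph $G$ on $n$ vertices that is embedded in this surface with face-width at least $w$ satisfies $\cir(G)\ge(\frac23-\varepsilon)n$.
\end{theorem}

\section{Preliminaries}
Graphs are finite and simple, and surfaces are closed and connected. We write paths as sequences $(x_1,\dots,x_k)$, and $N(K)$ is the set of vertices outside $K$ with a neighbor in $K$. A vertex set $S$ is a \emph{separator} of $G$ if $G-S$ is disconnected. As in~\cite{Ftri}, a 3-connected graph $G$ is \emph{essentially 4-connected} if, for every set $S$ of three vertices, at most one component of $G-S$ has more than one vertex. An edge of a cycle $C$ is \emph{extendable} if its ends have a common neighbor outside $C$. The \emph{face-width} of an embedded graph is the least number of points in which a non-contractible closed curve meets it.

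We use two known results.

\begin{lemma}[Tutte~\cite{Tutte}; Thomas and Yu~\cite{TY}]\label{lem:tutte}
Let $J$ be a 2-connected graph embedded in the plane or the projective plane, and let $e$ be an edge incident with a face $f$. Then $J$ has a cycle $C$ through $e$ such that every component of $J-V(C)$ has at most three neighbors, and at most two if it contains a vertex incident with $f$.
\end{lemma}

\begin{lemma}[Robertson and Seymour~\cite{RS}]\label{lem:rs}
Let $T$ be a graph embedded in a surface other than the sphere. Every graph embedded in this surface with sufficiently large face-width can be turned into $T$, up to a homeomorphism of the surface, by deletions and edge contractions.
\end{lemma}

\section{Proof of Theorem~\ref{thm:comp}}
Let $c:=|V(C)|$, and let $v_0,\dots,v_{c-1}$ be the vertices of $C$ in cyclic order, with indices modulo $c$. Contract every component of $G-V(C)$ to a vertex and delete loops and parallel edges. We call the resulting embedded graph $G$ again and put $R:=V(G)-V(C)$. Then $C$ is still maximal, $R$ is a non-empty independent set of vertices of degree at least three, and no two vertices of $C$ form a separator. No edge of $C$ is extendable, so $c\ge6$.

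Let $H$ be $G$ without the chords of $C$. Adapting a notion from~\cite{F35,F58}, we call a face of $H$ \emph{minor} if it is an open disc whose boundary walk visits $R$ exactly once. This walk has the form $(a,v_i,v_{i+1},\dots,v_{i+j},a)$, and we speak of a \emph{$j$-face} with \emph{apex} $a$. The vertices $v_i$ and $v_{i+j}$ are distinct and not consecutive on $C$, so $j\not\equiv-1,0,1\pmod c$. Let $\mu$ be the number of minor faces.

Let $\delta$ be the number of faces of $H$ that are open discs and are not incident with $R$. Such a face occupies a whole side of $C$. As $R\neq\emptyset$, we have $\delta\le1$, and $C$ is two-sided if $\delta=1$.

\begin{lemma}\label{lem:euler}
$\mu+2\delta\ge|R|+2\chi$.
\end{lemma}
\begin{proof}
Let $q\ge3|R|$ be the number of edges incident with $R$, and let $F$ be the number of faces of $H$ that are open discs. The other faces have Euler characteristic at most $0$, so Euler's formula gives $F\ge\chi+q-|R|$. The boundary walks visit $R$ exactly $q$ times in total, so $q\ge\mu+2(F-\mu-\delta)$. Hence $\mu+2\delta\ge2F-q\ge2\chi+q-2|R|\ge 2\chi+|R|$.
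\end{proof}

It therefore suffices to prove
\begin{equation}\label{eq:goal}
c\ge2\mu+4\delta.
\end{equation}
We first prove a corresponding statement for paths, in a setting that allows induction. The words arch and tunnel are borrowed from~\cite{KS}, where closely related structures are used to transport weight.

\subsection*{Strips, tunnels and hooks}
A \emph{strip} is an interval $[u,w]$ of integers, of \emph{length} $w-u\ge0$, together with a finite set of \emph{arches}. Each arch spans an interval $[i,j]\subseteq[u,w]$ with $i<j$, lies on one of two \emph{sides}, and is either a \emph{chord} or a \emph{detour}. Chords have length at least two. We denote an arch by its interval, and say that $[i,j]$ \emph{passes over} $p$ if $i<p<j$. We require the following.
\begin{description}
\item[S1:] No two arches $[i,j]$ and $[i',j']$ on the same side \emph{cross}, that is, satisfy $i<i'<j<j'$.
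\item[S2:] Two detours on the same side have at most one point in common.
\item[S3:] If an interval $[i,j]$ of length two or three is contained in two detours, then some chord has one end strictly between $i$ and $j$ and the other end outside $[i,j]$.
\end{description}
By~S3, a point over which two detours pass is an end of a chord. By~S1, if two arches on different sides pass over $p$, then every chord with end $p$ is contained in one of them. In particular, the chord in~S3 is contained in one of the two detours. Hence every subinterval, with the arches contained in it, is again a strip.

Let $e[i,j]$ be twice the number of detours contained in $[i,j]$, minus $j-i$. The strip is \emph{dense} if $e[u,w]>0$.

We now define two configurations, both up to translation and reflection. Let $t\ge0$ and $m:=2t$. Both contain arches
\[
A_i=[\max\{0,2i-1\},\,2i+2]\qquad(0\le i<t).
\]
A \emph{tunnel} has one further arch $A_t=[\max\{0,m-1\},m+1]$, and $A_0$ must be a detour. Its \emph{route} is $(0,2,1,4,3,\dots,m,m-1,m+1)$, read as $(0,1)$ if $t=0$ (see Figure~\ref{fig:tunnel}). The intervals of a tunnel are symmetric under reflection.

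\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (-0.6,0)--(7.6,0);
\foreach \i in {0,...,7} {\fill (\i,0) circle (2.5pt);}
\draw[very thick] (0,0) to[bend left=60] node[above]{$A_0$} (2,0) -- (1,0)
 to[bend right=50] node[below]{$A_1$} (4,0) -- (3,0)
 to[bend left=50] node[above]{$A_2$} (6,0) -- (5,0)
 to[bend right=60] node[below]{$A_3$} (7,0);
\node at (0,-0.4) {$0$};
\node at (7,0.4) {$7$};
\end{tikzpicture}
\caption{A tunnel with $t=3$ and its route.}\label{fig:tunnel}
\end{figure}

A \emph{hook} has the further arch $A_t=[\max\{0,m-1\},m+3]$ and the arches of one row of the following table, with $m$ added to all points. Its \emph{route} starts with $(0,2,1,\dots,m,m-1,m+3)$, read as $(0,3)$ if $t=0$, and continues as in the table.
\begin{center}
\begin{tabular}{llll}
type & arch $B$ & further chords & end of the route\\\hline
H1 & $[1,3]$, a chord & $[2,4]$ & $(3,1,2,4)$\\
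H2 & $[1,4]$ & $[0,2]$ or $[2,4]$, if $B$ is a detour & $(3,2,1,4)$\\
H3 & $[1,5]$ & $[2,4]$ & $(3,4,2,1,5)$\\
H4 & $[1,5]$ & $[0,2]$ and $[4,6]$ & $(3,2,1,5,4,6)$
\end{tabular}
\end{center}
We require that $A_0$ is a detour, or that $t=0$ and $B$ is a detour. Moreover, if $B$ is a detour, then no end of $B$ may be an end of the strip.

Unless stated otherwise, the arches of a tunnel or hook may be of either kind. The route runs from $0$ to some point $L$, the \emph{length} of the configuration. It visits every point of $[0,L]$ once and uses at least one detour.

\medskip
The induction step is the following operation. Let $Z=[x-1,x+1]$ be a detour of a strip $[u,w]$ such that $x$ is not an end of an arch of length one. \emph{Cutting} at $Z$ produces two parts. The \emph{right part} is $[x+1,w]$ with the arches contained in it and possibly one \emph{new detour}. Namely, suppose that a detour $J\ne Z$ contains an arch $[x,s]$ on its own side, possibly $J$ itself. Then we choose $s$ minimal and add the new detour $[x+1,s]$ on that side. The \emph{left part} is defined symmetrically.

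\begin{lemma}\label{lem:cut}
Both parts are strips, and the following holds.
\begin{enumerate}
\item[(i)] Every detour $J\neq Z$ that contains $[x-1,x]$ or $[x,x+1]$ contains an arch with end $x$ on its own side. Hence $J$ gives rise to a new detour in one of the parts.
\item[(ii)] A hook of the right part can contain the new detour $[x+1,s]$ only as $A_0$. If a tunnel or hook contains the new detour, then replacing it by $Z$ and $[x,s]$ gives a tunnel or hook, respectively, of the original strip. This holds whether $[x,s]$ is a chord or a detour. The same is true for the left part.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=[x+1,s]$ be a new detour arising from $J$. An arch of the right part that crosses $N$ also crosses $[x,s]$, so S1 holds. S2 holds because $N\subseteq J$ and $J$ is not in the part. For~S3, let $[i,j]$ be contained in $N$ and in another detour $Y$ of the part. Then $[i,j]$ is contained in $J$ and $Y$, so the original strip has a chord as in~S3. If this chord is on the side of $Y$, it is contained in $Y$. Otherwise it is contained in $[x,s]$, and it does not end at $x$ by the minimality of $s$. In both cases it belongs to the part.

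For~(i), there is nothing to prove if $x$ is an end of $J$. Otherwise $J$ and $Z$ pass over $x$, so there is a chord with end $x$. It crosses $Z$, so it lies on the side of $J$ and is contained in $J$.

For~(ii), note that $N$ ends at an end of the part. By the condition on $B$, a hook can therefore contain $N$ only as $A_0$, with its point $0$ at $x+1$. After a reflection, the same holds for a tunnel. Now $Z$ and $[x,s]$ serve as $A_0$ and $A_1$ of a configuration of the same type with $t$ increased by one.
\end{proof}

\begin{lemma}\label{lem:dense}
Every dense strip contains a tunnel or a hook.
\end{lemma}
\begin{proof}
Let $[0,\ell]$ be a counterexample of minimum length. Then $e[i,j]\le0$ for every proper subinterval. There is no detour of length one, as this is a tunnel. Suppose there is one of length two, and cut at it. The parts have total length $\ell-2$, and by Lemma~\ref{lem:cut}(i) the total number of detours drops by at most one. So one part is dense and contains a tunnel or hook, and Lemma~\ref{lem:cut}(ii) gives a contradiction. Hence all detours have length at least three.

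Call $x$ an \emph{inner end} if $0<x<\ell$ and $x$ is an end of a detour. An inner end exists, as otherwise density forces $\ell=3$ and two detours $[0,3]$, contrary to~S3. By~S2, at most one detour passes over an inner end $x$, so
\[
1\le e[0,\ell]\le e[0,x]+e[x,\ell]+2 .
\]
Thus one of $e[0,x]$ and $e[x,\ell]$ is $0$, and the other is $0$ or $-1$. Moreover, some detour does pass over $x$, so at most one detour has $x$ as its right end.

After a reflection, we may assume that there is an inner end $y$ with $e[0,y]=0$. Choose $y$ minimal. Then $y=2k$, where $k\ge2$ is the number of detours in $[0,y]$. Let these be $D_1,\dots,D_k$, ordered by their right ends. Every inner end $x<y$ satisfies $e[0,x]=-1$. Hence $D_i$ has the right end $\min\{2i+1,y\}$, and its left end is $0$ or odd. For $i\ge3$, the interval $[2i-4,2i-3]$ lies in $D_{i-2}$ and $D_{i-1}$, and therefore not in $D_i$. As all lengths are at least three, we obtain
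\[
D_1=[0,3],\qquad D_2=[d,\min\{5,y\}],\qquad D_i=[2i-3,\min\{2i+1,y\}]\quad(i\ge3),
\]
where $d\in\{0,1\}$. In particular, every even $p$ with $2\le p\le y-2$ is an end of a chord.

We claim that, for even $p$ with $2\le p\le y-4$,
\begin{equation}\label{eq:chord}
\text{if $[p,p+3]$ is a chord, then so is $[p,p+2]$.}
\end{equation}
Let $p$ be the largest exception. The chord $[p,p+3]$ crosses the detour $B:=[p+1,\min\{p+5,y\}]$, so they lie on different sides. A chord with end $p+2$ is therefore $[p+2,p+4]$ or $[p+2,p+5]$. In the second case $p+2\le y-4$, so $[p+2,p+4]$ is a chord as well by the choice of $p$. Now $[p,p+3]$, $B$ and $[p+2,p+4]$ form a hook of type H2 or H3. This proves~\eqref{eq:chord}.

Finally, we find a hook with $t=0$ and $A_0=D_1$. It will lie in $[0,y]$, so the condition on the ends of $B$ holds. There is an arch $[1,j]$ with $3\le j\le\min\{5,y\}$ that is a chord if $j=3$: take $D_2$ if $d=1$, and a chord with end $1$ if $d=0$. So $[2,4]$ is not a chord, by H1--H3. By~\eqref{eq:chord}, the chord with end $2$ must then be $[0,2]$. By~H2, there is no arch $[1,4]$.

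It follows that $[1,5]$ is an arch: it is $D_2$ if $d=1$, and it is given by~S3 for $[0,3]$ if $d=0$. Hence $y\ge6$. The crossing arches $[1,5]$ and $D_3$ pass over $4$, so a chord with end $4$ is $[4,6]$ or $[4,7]$, the latter only if $y\ge8$. By~\eqref{eq:chord}, $[4,6]$ is a chord in both cases. This gives a hook of type H4, a contradiction.
\end{proof}

\subsection*{Returning to the cycle}
We call a set of arches \emph{realized} if $v_iv_j\in E(G)$ for every chord $[i,j]$, and every detour $[i,j]$ has an \emph{apex} in $R$ that is adjacent to $v_i$ and $v_j$. We write $i$ for $v_i$, and traverse a detour through its apex. Different detours may have the same apex.

\begin{lemma}\label{lem:real}
There is no realized tunnel or hook of length at most $c$, and no realized tunnel of length $c+2$.
\end{lemma}
\begin{proof}
Suppose there is one, and label $C$ so that its route starts at $0$. We construct a cycle that contains $V(C)$ and a vertex of $R$, contrary to the maximality of $C$.

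For $1\le i\le j\le t$, let $U(i,j)$ consist of the edge $(2i-1,2i)$ and, for all $i\le h<j$, the arch $A_h$ and the edge $(2h,2h+1)$. It joins $2j-1$ to $2j$ and visits every point of $[2i-1,2j]$ once.

We first show that the detours $A_j$ with $2j<c$ have distinct apices. Otherwise, choose $A_i$ and $A_j$ among them with a common apex $a$ and with $j-i>0$ minimal. Then $a$ is adjacent to $2i+2$ and $2j-1$. As no edge is extendable, $j\ge i+2$. Replace the subpath $[2i+1,2j]$ of $C$ by $(2i+1,2i+2,a,2j-1)$ followed by $U(i+2,j)$. No apex is repeated, by the choice of $i$ and $j$, so this gives the desired cycle.

For a tunnel of length $c+2$, the path $U(1,t-1)$ visits $1,\dots,c-1$. Replace its edge $(1,2)$ by the edge $(1,0)$ and the detour $A_0$, and close it with the edge $(c-2,c-1)$.

Now let the length be at most $c$. If the route repeats no apex, we substitute it for the corresponding subpath of $C$. Otherwise we have a hook in which $B$ and some $A_i$ are detours with the same apex $a$. Then $a$ is adjacent to $m+1$, and $[m,m+2]$ or $[m+2,m+4]$ is a chord. Put
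\begin{align*}
P&:=(m+1,m+2,m), & Q&:=(m+3,m+4) &&\text{in the first case},\\
P&:=(m+1,m), & Q&:=(m+3,m+2,m+4) &&\text{otherwise}.
\end{align*}
If $i=t$, replace $[m,m+4]$ by the reverse of $P$, the vertex $a$ and $Q$. If $i=t-1$, the edge $(m,m+1)$ is extendable. If $i\le t-2$, replace $[2i+1,m+4]$ by the concatenation of $(2i+1,2i+2,a)$, $P$, $U(i+2,t)$, $A_t$ and $Q$.
\end{proof}

Assume now that~\eqref{eq:goal} fails. Then every minor $j$-face has $j\le c-2$. Indeed, otherwise $j\ge c+2$, and counting the $2c$ sides of the edges of $C$ gives $\delta=0$ and $2c\ge c+2+2(\mu-1)$, which is~\eqref{eq:goal}.

A narrow neighborhood of $C$ is an annulus or a M\"obius band. We unroll it to an infinite band around the real line, so that the integer $i$ lies over $v_i$. A minor face with boundary walk $(a,v_i,\dots,v_j,a)$ lifts to the detours $[i+hc,j+hc]$, $h\in\mathbb Z$, with apex $a$. Each of them lies on the side of the line at which the face is attached. A chord of $C$ that is drawn in this face joins two positions of the boundary walk. It lifts to one chord in each of these detours, on the same side.

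These arches satisfy S1 and S2, since minor faces are disjoint discs. For~S3, let $[i,j]$ have length two or three and lie in two detours. Then $v_{i+1},\dots,v_{j-1}$ have no neighbors in $R$, and all chords of $C$ at these vertices have been lifted. As $c\ge6$ and $\{v_i,v_j\}$ is not a separator, one of these chords leaves $\{v_i,\dots,v_j\}$. Hence every finite interval carries a realized strip. We distinguish four cases.

\begin{description}
\item[Case 1:] \textit{$\delta=0$ and there is no minor 2-face.}

The interval $[0,hc]$ contains at least $(h-1)\mu$ detours. As $2\mu>c$, it is dense for large $h$, so it contains a tunnel or hook by Lemma~\ref{lem:dense}. All detours have length at least three, so this is a hook with $t=0$. Its length is at most $6\le c$, contrary to Lemma~\ref{lem:real}.

\item[Case 2:] \textit{$\delta=0$ and there is a minor 2-face $f$.}

Let $f$ lift to $[-1,1]$. Cut the strip $[-c,2c]$ at $[-1,1]$ and keep the right part. Then cut at $[c-1,c+1]$ and keep the left part. We obtain a strip on $[1,c-1]$. As all arches have length at most $c-2$, a new detour from the first cut survives the second, and the first cut removes no arch that contains $[c-1,c]$.

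Every minor face other than $f$ has a lift in $[1,c-1]$ or a lift $J$ that contains $[-1,0]$ or $[0,1]$. In the latter case, $J$ contains an arch $[0,s]$ or $[-s,0]$ on its side by Lemma~\ref{lem:cut}(i). Then $J$ yields a new detour in the first cut, or its translate by $c$ yields one in the second. So the strip on $[1,c-1]$ has at least $\mu-1$ detours and is dense.

Take a tunnel or hook in it and undo both cuts with Lemma~\ref{lem:cut}(ii). Each new detour that is used increases the length by two, and only a tunnel of length $c-2$ can use both. This contradicts Lemma~\ref{lem:real}.

\item[Case 3:] \textit{$\delta=1$ and there is a minor 2-face $f$.}

Let $f$ lift to $[-1,1]$, and let $f_0$ be the face counted by $\delta$. All arches of the strip $[-1,c+1]$ lie on one side. As $\{v_{-1},v_1\}$ is not a separator, some chord $v_0v_s$ with $2\le s\le c-2$ is drawn in $f_0$.

We add the chords drawn in $f_0$ on the empty side of the strip. A chord $v_iv_j$ with $0<i<j<c$ becomes $[i,j]$. A chord $v_0v_j$ becomes $[0,j]$ if $j<s$, and $[j,c]$ if $j>s$. The chord $v_0v_s$ becomes the two arches $[0,s]$ and $[s,c]$, which we temporarily declare to be detours. S1 and S2 hold because $f_0$ is a disc, and S3 follows as above.

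Cut twice as in Case~2. The resulting strip on $[1,c-1]$ has $\mu-1$ old and two new detours. It is dense because $c<2\mu+4$. Take a tunnel or hook in it and undo both cuts. The arches $[0,s]$ and $[s,c]$ can enter only as the arch $[x,s]$ of Lemma~\ref{lem:cut}(ii), whose kind does not matter. Regarding them as chords again, we obtain a realized configuration. As in Case~2, it contradicts Lemma~\ref{lem:real}.

\item[Case 4:] \textit{$\delta=1$ and there is no minor 2-face.}

Then $3\mu\le c\le2\mu+3$ and $c\ge6$, so $\mu\in\{2,3\}$. A vertex over which a minor face passes has no neighbor in $R$. Let $f_0$ be as in Case~3.

\begin{description}
\item[Case 4a:] \textit{$\mu=2$.}

Then $c\le7$, and we may assume that $[0,3]$ is a minor face. Its apex has a third neighbor. As no edge is extendable, $c=7$ and this neighbor is $v_5$. But the other minor face passes over $v_5$, a contradiction.

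\item[Case 4b:] \textit{$\mu=3$.}

Then $c=9$, and we may assume that the minor faces are $[0,3]$, $[3,6]$ and $[6,9]$. Call a chord \emph{escaping} if it joins an inner vertex of one of these three paths to a vertex outside that path. Each path has an escaping chord, and these chords are drawn in $f_0$. Up to symmetry, an escaping chord is $v_1v_4$, $v_1v_5$, $v_1v_6$ or $v_2v_4$.

The first kind gives a hook of type H2 and does not occur. If $v_1v_5$ is a chord, the chords at $v_2$ and $v_4$ therefore include $v_2v_4$, or both $v_0v_2$ and $v_4v_6$. This gives a hook of type H3 or H4, so the second kind does not occur either. If $v_1v_6$ is a chord, the escaping chords of $[3,6]$ and $[6,9]$ must be $v_2v_4$ and $v_8v_1$. If the third kind does not occur, at least two of $v_2v_4$, $v_5v_7$ and $v_8v_1$ are needed to serve all three paths.

So in both cases we may assume by symmetry that $v_2v_4$ and $v_5v_7$ are chords. Replacing $[2,7]$ by $(2,4,3,a,6,5,7)$, where $a$ is the apex of $[3,6]$, contradicts the maximality of $C$.
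\end{description}
\end{description}
Hence~\eqref{eq:goal} holds, and Lemma~\ref{lem:euler} gives $|R|\le\frac c2-2\chi$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}
We need a cycle to start from. For planar graphs, it is provided by~\cite[Lemma~4]{FHJ}. The next lemma also covers the projective plane. Note that, in a 3-connected graph $J$, a component $K$ of $J-S$ with $|S|=3$ determines $S=N(K)$.

\begin{lemma}\label{lem:start}
Let $J$ be a 3-connected projective-planar graph. For every set $S$ of three vertices, let at most one component of $J-S$ be declared \emph{large}. Then $J$ has a cycle $C$ such that every component of $J-V(C)$ is contained in a non-large component of $J-S$ for some set $S$ of three vertices of $C$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tutte} to any face $f$. Every component left by the resulting cycle has exactly three neighbors. So the cycle contains all vertices incident with $f$, of which there are at least three. If no component is large, we are done.

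Otherwise there is a pair $(C,K)$ such that $C$ is a cycle, $K$ is a large component of $J-V(C)$ with three neighbors, and $C$ has length at least four or has all its vertices on one face. Choose such a pair with $|K|$ minimal. Let $S:=N(K)=\{x,y,z\}$, and let $Q$ be the path of $C$ from $x$ to $y$ through $z$.

Add to $J[K\cup S]$ a vertex $u$ adjacent to $x$, $y$ and $z$. The result is projective-planar: obtain $u$ by contracting another component of $J-S$ or, if $C$ is a triangle, put $u$ into the face. Now delete $z$ and, if present, the edge $xy$, and call the result $J'$. As $J-z$ is 2-connected, every vertex of $K$ lies on a cycle of $J'$ through $(x,u,y)$. So $J'$ is 2-connected. The face of $J'$ that contained $z$ is incident with $ux$ and with all neighbors of $z$ in $K$. Apply Lemma~\ref{lem:tutte} to this face and $ux$, and replace $(x,u,y)$ in the resulting cycle by $Q$.

This gives a cycle $C'$ of $J$ that contains $S$ and a vertex of $K$. Every component of $J-V(C')$ inside $K$ has exactly three neighbors in $J$, so it is not large by the choice of $K$. Every other component lies in a component of $J-S$ different from $K$, which is not large. Thus $C'$ is as required.
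\end{proof}

Let $G$ be as in Theorem~\ref{thm:main}, and declare a component large if it has more than one vertex. Lemma~\ref{lem:start} gives a cycle whose complement is independent. Let $C$ be a maximal cycle containing its vertices, and let $c:=|V(C)|$. By Theorem~\ref{thm:comp}, either $c=n$ or $n-c\le\frac c2-2\chi$. Hence $c\ge\min\{n,\frac23(n+2\chi)\}$, and the cases $\chi=2$ and $\chi=1$ give the two claims. \hfill$\square$

\section{Proof of Theorem~\ref{thm:width}}
We cut the handles of the surface at places with few vertices nearby. This approach follows B\"ohme, Mohar and Thomassen~\cite{BMT}, who found cycles of length $(1-\varepsilon)n$ in 4-connected graphs of large face-width.

The surface arises from the sphere or the projective plane by attaching $h\ge1$ tubes, possibly twisted. Take a 4-connected planar graph with $2h$ disjoint facial 4-cycles, draw it in the sphere or projective plane so that these cycles bound disc faces, and attach the tubes in place of these faces. Let $N$ be a large integer. Subdivide each tube by $7N$ parallel 4-cycles, called \emph{rings}, and triangulate the annulus between any two consecutive 4-cycles as an antiprism. Call the resulting graph $T$. Attaching a ring by an antiprism preserves 4-connectivity. So deleting one ring from every tube leaves a 4-connected graph.

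If the face-width is large enough, Lemma~\ref{lem:rs} turns $G$ into $T$. As $G$ is connected, we may assume that the \emph{branch sets}, which are contracted to the vertices of $T$, partition $V(G)$. Adjacent branch sets then belong to vertices on a common face of $T$. Divide the rings of each tube into $N$ groups of seven consecutive rings. For some $i$, the union $W$ of the branch sets of the $i$th groups of all tubes satisfies $|W|\le n/N$. Let $Z$ be the union of the branch sets of the middle rings of these groups, and let $J:=G-Z$. As $G[Z]$ contains a cycle around every tube, $J$ is projective-planar.

Let $S\subseteq V(J)$ with $|S|\le3$. The branch sets in $J$ that avoid $S$ lie in one component of $J-S$, which we call the \emph{main} component. Any other component $K$ meets at most three branch sets. A path from a neighbor of $Z$ to a vertex outside $W$ meets at least four. So if $K\not\subseteq W$, then $K$ has no neighbor in $Z$ and is a component of $G-S$. As the main component has more than one vertex, we obtain:
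\begin{equation}\label{eq:main}
\text{if $K$ is not the main component and $K\not\subseteq W$, then $|K|=1$, $|S|=3$ and $N_G(K)=S$.}
\end{equation}

Starting from $J^*:=J$, repeat the following step while $J^*$ has a separator $S$ with $|S|\le2$. Delete a component of $J^*-S$ that is not contained in the main component of $J-S$ and, if it has two neighbors, make them adjacent. Throughout, for every $S\subseteq V(J^*)$, the components of $J^*-S$ are the non-empty intersections of $V(J^*)$ with the components of $J-S$. So the step is always possible, and by~\eqref{eq:main} it deletes only vertices of $W$. The final graph $J^*$ is a 3-connected minor of $J$, and the vertices of any cycle of $J^*$ lie on a cycle of $J$.

Apply Lemma~\ref{lem:start} to $J^*$, declaring a component of $J^*-S$ large if it lies in the main component of $J-S$. Let $C$ be a maximal cycle of $G$ that contains the vertices of the resulting cycle, and let $c:=|V(C)|$. By~\eqref{eq:main}, every vertex outside $W\cup V(C)$ is a component of $G-V(C)$. Theorem~\ref{thm:comp} gives $c=n$ or $n-\frac nN-c\le\frac c2-2\chi$. Since $n\ge N$, we obtain $c\ge(\frac23-\varepsilon)n$ if $N$ is large enough. \hfill$\square$

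\section{Remarks}\label{sec:remarks}
The construction of Jackson and Wormald~\cite{JW} works on every surface. Take a 4-connected triangulation on $k$ vertices and insert a vertex of degree three into each of its $2k-2\chi$ faces. The result is essentially 4-connected and has $n=3k-2\chi$ vertices. The inserted vertices are independent, so the circumference is at most $2k=\frac23(n+2\chi)$. Hence both bounds of Theorem~\ref{thm:main} and the coefficient in Theorem~\ref{thm:width} are best possible. These graphs also give equality in Theorem~\ref{thm:comp} on the sphere. On every other surface, equality holds for $K_{3,6-2\chi}$, which embeds there by Ringel's genus formulas (see~\cite{MT}).

Theorem~\ref{thm:width} fails without the assumption on the face-width whenever $\chi<0$. Every such surface contains $K_{4,5}$. Take a 4-connected plane triangulation on $s+1$ vertices with a vertex of degree four, and delete this vertex. Substitute a copy of the remaining disc for each of the five vertices of degree four of $K_{4,5}$, attaching the four edges to its four boundary vertices. The result is 4-connected. Inserting a vertex into each of the $2s-6$ triangles of each disc gives an essentially 4-connected graph on $15s-26$ vertices. A cycle meets at most four discs, so it has at most $8s+4$ vertices.

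Two questions remain open. First, we do not know whether $\cir(G)\ge\frac23n$ holds on the torus and the Klein bottle. By Theorem~\ref{thm:comp}, it would suffice to find any cycle whose complement is independent. Second, omitting one or two inserted vertices from the planar construction does not increase the circumference. Together with Theorem~\ref{thm:main}, this shows that the minimum circumference of an essentially 4-connected planar graph on $n\ge13$ vertices is exactly $\lceil\frac23(n+4)\rceil$ if $3\nmid n$. If $3\mid n$, it is $\frac23n+3$ or $\frac23n+4$, and we have not decided which.

\begin{thebibliography}{99}
\bibitem{BMT} T.~B\"ohme, B.~Mohar, and C.~Thomassen. Long cycles in graphs on a fixed surface. {\em Journal of Combinatorial Theory, Series B}, 85:338--347, 2002.

\bibitem{FHJ} I.~Fabrici, J.~Harant, and S.~Jendro\v{l}. On longest cycles in essentially 4-connected planar graphs. {\em Discussiones Mathematicae Graph Theory}, 36:565--575, 2016.

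\bibitem{F35} I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt. Longer cycles in essentially 4-connected planar graphs. {\em Discussiones Mathematicae Graph Theory}, 40:269--277, 2020.

\bibitem{F58} I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt. On the circumference of essentially 4-connected planar graphs. {\em Journal of Graph Algorithms and Applications}, 24(1):21--46, 2020.

\bibitem{Ftri} I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt. Circumference of essentially 4-connected planar triangulations. {\em Journal of Graph Algorithms and Applications}, 25(1):121--132, 2021. Numbering as in arXiv:2101.03802.

\bibitem{JW} B.~Jackson and N.~C. Wormald. Longest cycles in 3-connected planar graphs. {\em Journal of Combinatorial Theory, Series B}, 54:291--321, 1992.

\bibitem{KS} J.~Kessler and J.~M. Schmidt. Dynamics of cycles in polyhedra I: The isolation lemma. arXiv:2002.07698, 2020.

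\bibitem{MT} B.~Mohar and C.~Thomassen. {\em Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. VII. Disjoint paths on a surface. {\em Journal of Combinatorial Theory, Series B}, 45:212--254, 1988.

\bibitem{TY} R.~Thomas and X.~Yu. 4-connected projective-planar graphs are Hamiltonian. {\em Journal of Combinatorial Theory, Series B}, 62:114--132, 1994.

\bibitem{Tutte} W.~T. Tutte. A theorem on planar graphs. {\em Transactions of the American Mathematical Society}, 82:99--116, 1956.

\bibitem{WY} M.~C. Wigal and X.~Yu. Large cycles in essentially 4-connected planar graphs. arXiv:2003.09750, 2020.

\bibitem{WY3} M.~C. Wigal and X.~Yu. On Tutte cycles containing three prescribed edges. arXiv:2106.09617, 2021.
\end{thebibliography}
\end{document}
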